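\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Or}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\partial_{\bar z}}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Approximation of conformal mappings using conformally equivalent
triangulations with a maximum angle condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ucking approximated a conformal map $f$ by discrete conformal maps on
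strictly acute triangular lattices of mesh size $\eps$, with scale factors
$\log|f'|$ on the boundary and with error of order $\eps$. We show that her
boundary value problem is solvable on every sufficiently fine triangulation of
a John domain whose angles stay away from $\pi$. No lattice structure, Delaunay
condition or lower bound on angles or edge lengths is needed, and the remaining
angle condition cannot be dropped. Scale factors and maps converge with error
$\eps^2|\log\eps|$, and derivatives with error $\eps$. For the scale factors
the logarithm is necessary. For the maps it disappears on a fixed polygon after
a rotation. For lattices we remove the acuteness assumption on arbitrary
triangulated discs and find the optimal error of the maps.
\end{abstract}

\section{Introduction}
Near a point $z$, a conformal map $f$ multiplies lengths in all directions by
$|f'(z)|$. On a triangle mesh this can be imitated by attaching a factor to each
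vertex and stretching each edge by the geometric mean of the factors at its
ends, see~\cite{Luo,BPS}. We ask on which meshes the resulting maps
approximate $f$, and how well.

\subsection{Convergence for discrete conformal PL-maps on general
triangulations}
Throughout, $T$ is a finite triangulation of a closed polygonal disc
$\Omega\subset\C$ by straight triangles. We write $d(x)$ for the distance from
$x$ to $\C\setminus\Omega$.

\begin{definition}
Let $g:\Omega\to\C$ be continuous, affine and orientation preserving on each
triangle, and a local homeomorphism in the interior. We call $g$ a
\emph{discrete conformal PL-map} with \emph{scale factors} $u$ if
\[
|g(v)-g(v')|=|v-v'|\,\mathrm e^{(u(v)+u(v'))/2}
\qquad\text{for all edges }[v,v'].
\]
\end{definition}

Let $f:D\to\C$ be holomorphic with $f'\neq0$, let $K\subset D$ be compact and
let $\Omega\subset K$. Assume that $e_0=[0,v_0]$ is an edge of $T$.
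Following~\cite{Bu16}, we look for a discrete conformal PL-map $f^\eps$ with
scale factors $u^\eps$ such that
\begin{equation}\label{eqBVP}
\begin{gathered}
u^\eps(v)=\log|f'(v)|\quad\text{at all boundary vertices},\\
f^\eps(0)=f(0),\qquad
\arg\bigl(f^\eps(v_0)-f^\eps(0)\bigr)=\arg v_0+\arg f'(v_0/2).
\end{gathered}
\end{equation}
We call $\Omega$ a \emph{$\kappa$-John domain} if $d(0)\ge\kappa$ and every
$x\in\Omega$ can be joined to $0$ by a curve $z(t)$, parametrized by arc length
from $z(0)=x$, with $d(z(t))\ge\kappa t$. This covers uniformly Lipschitz
domains and allows re-entrant corners, narrow slits and many fractal
boundaries.

\begin{theorem}\label{theoMain}
For $\theta\in(0,\pi/3]$ and $\kappa\in(0,1]$ there are $\eps_0,C>0$, depending
only on $f,K,\theta,\kappa$, with the following property. Suppose that all
edges of $T$ have length at most $\eps\le\eps_0$, that all angles are at most
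$\pi-\theta$, and that $\Omega$ is a $\kappa$-John domain.
Then~\eqref{eqBVP} has a unique solution, and the following estimates hold.
\begin{enumerate}[(i)]
\item The error $w=u^\eps-\log|f'|$ satisfies, for any two vertices,
\[
|w(v)-w(v')|\le C\eps^2\log\Bigl(2+\frac{|v-v'|}{\eps}\Bigr),
\qquad |w(v)|\le C\eps^2|\log\eps|.
\]
\item $|f^\eps-f|\le C\eps^2|\log\eps|$ on $\Omega$.
\item $|\partial_zf^\eps-f'|+|\dbar f^\eps|\le C\eps$ in the interior of every
triangle.
\end{enumerate}
If all angles are at least $\theta$, then existence, uniqueness and (i) hold
without the John condition.
\end{theorem}

The logarithm can be removed from (ii) in two situations.

\begin{theorem}\label{theoPoly}
In Theorem~\ref{theoMain} let the polygon $\Omega$ be fixed. Then there is
$\vartheta\in\R$, depending on $T$, such that
$|f(0)+\mathrm e^{-i\vartheta}(f^\eps-f(0))-f|\le C\eps^2$ on $\Omega$, where
$C$ depends only on $f,\Omega,\theta$.
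\end{theorem}

\begin{theorem}\label{theoLat}
Let $\Lambda$ be a lattice triangulation of $\C$ by congruent triangles of any
shape, with longest side $1$. Let $T$ be any subcomplex of $\eps\Lambda$ whose
support $\Omega\subset K$ is a closed disc containing $e_0$. Denote by $L(x)$
the length of the shortest path from $0$ to $x$ in $\Omega$. For
$\eps\le\eps_0$ problem~\eqref{eqBVP} has a unique solution, and
\begin{gather*}
\bigl|u^\eps-\log|f'|\bigr|\le C\eps^2,\qquad
|f^\eps(x)-f(x)|\le C\eps^2(1+L(x)),\\
|\partial_zf^\eps-f'|+|\dbar f^\eps|\le C\eps .
\end{gather*}
Here $\eps_0$ and $C$ depend only on $f,K,\Lambda$.
\end{theorem}

Since $T$ has $\Or(\eps^{-2})$ triangles, we always have $L=\Or(1/\eps)$. So
Theorem~\ref{theoLat} contains the main theorem of~\cite{Bu16}. It extends that
theorem to all lattices, and it improves the error of the maps from $\eps$ to
$\eps^2$ when $L$ is bounded. Along an edge of length comparable to $\eps$ near
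a point where $f''\neq0$, no affine map has error better than $\eps^2$ in the
values or $\eps$ in the derivative. The results are also sharp in the following
respects.

\begin{proposition}\label{propSharp}\leavevmode
\begin{enumerate}[(a)]
\item Existence in Theorem~\ref{theoMain} fails without the angle condition,
even if all circumradii are $\Or(\eps)$.
\item The logarithm in Theorem~\ref{theoMain}(i) is necessary, even for
$f=\exp$ and the regular subdivisions of a fixed strictly acute triangulation
of a convex polygon.
\item In Theorem~\ref{theoLat} the error $\max|f^\eps-f|$ can be of exact order
$\eps$. So neither the factor $1+L$ there nor the condition on $\Omega$ in
Theorem~\ref{theoMain}(ii) can be omitted.
\end{enumerate}
\end{proposition}

Sections~\ref{secBasic} and~\ref{secTaylor} reduce~\eqref{eqBVP} to approximate
Cauchy--Riemann equations, which are studied in Section~\ref{secEst}. The
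theorems are proved in Sections~\ref{secProof} and~\ref{secLat}, and
Proposition~\ref{propSharp} in Section~\ref{secEx}.

\subsection{Related convergence results and methods}
The closest work is B\"ucking's~\cite{Bu16}. For strictly acute lattices she
obtained the errors $\eps^2$ for the scale factors and $\eps$ for the maps and
their derivatives. Later she proved interior
$C^\infty$-convergence on the same lattices~\cite{Bu18}. For irregular meshes
on closed surfaces, convergence of the scale factors is due to Gu, Luo and
Wu~\cite{GLW}, Wu and Zhu~\cite{WZ}, and Luo, Wu and Zhu~\cite{LWZ}. These
results need a lower angle bound together with uniform acuteness or a uniformly
strict Delaunay condition, and the error in~\cite{WZ,LWZ} is of order $\eps$.
Convergence to the Riemann map on equilateral meshes is proved by Luo, Sun and
Wu~\cite{LSW} and, allowing edge flips and without a rate, by Lin and
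Liu~\cite{LL}. Glickenstein and Sidbury~\cite{GS} give general distortion
criteria for convergence.

The comparison with the flat mesh spanned by the points $f(v)$, the cubic
estimate for its edge lengths and the use of a deformation argument
follow~\cite{GLW,WZ}. Rotation angles of edges are used in~\cite{Bu16}. To first
order they are conjugate to the scale factors, compare~\cite{PP,LP}. Our meshes
have no maximum principle, so we work with energies. Hua and Zhou~\cite{HZ}
recently did so to prove rigidity of lattices without a Delaunay condition. We
adapt Widman's hole filling~\cite{Wi} and the truncation method of De Giorgi
and Stampacchia~\cite{St}. The maximum angle condition comes from finite
element theory~\cite{BA}, and Lemma~\ref{lemWMP} is a version for rough lattice
domains of Schatz's weak maximum principle~\cite{Sch}.

\section{Some properties of scale factors and of functions on
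edges}\label{secBasic}
From now on all edges have length at most $\eps\le\eps_0$ and all angles are at
most $\pi-\theta$. The symbols $\lesssim$, $\approx$, $\Or$ hide constants
depending only on the data named in the theorems. Gradients of real functions
are regarded as complex numbers, $a\wedge b=\im(\bar ab)$, $\nabla^2$ is the
Laplacian and $D^2$ the Hessian.

Label the sides of each triangle $\Delta$ so that
$h=|e_1|\ge|e_2|\ge|e_3|=s$. We call $e_1,e_2$ \emph{long} and $e_3$
\emph{short}. As vectors, the sides are oriented counterclockwise, and
$d\varphi(e)$ is the increment of $\varphi$ along $e$. The two angles adjacent
to $e_3$ lie in $[\theta/2,\pi-\theta]$. Therefore, for affine $\varphi$,
\begin{equation}\label{eqMax}
|\Delta|\approx hs,\qquad
|\nabla\varphi|\approx\frac{|d\varphi(e_2)|}{|e_2|}
+\frac{|d\varphi(e_3)|}{|e_3|}.
\end{equation}

Functions on vertices are extended piecewise linearly. Those vanishing on
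$\partial\Omega$ form the space $P_0$ and are extended by zero to $\C$. For a
function $\zeta$ on edges we write $\zeta_j=\zeta_{e_j}$ and
$\zeta_\Delta=\zeta_1$, and we let $\zeta^\flat$ be the function equal to
$\zeta_\Delta$ on $\Delta$. The derivatives of $\zeta$ on $\Delta$ are those of
the affine function with the values $\zeta_e$ at the midpoints $m_e$. Thus
\begin{equation}\label{eqMid}
|\zeta_1-\zeta_2|\le\frac s2|\nabla\zeta|,\qquad
|\zeta_i-\zeta_j|\le\frac h2|\nabla\zeta|,\qquad
\sum_j\zeta_je_j=2i|\Delta|\,\dbar\zeta .
\end{equation}
For real functions $\varphi$ on vertices and $\chi$ on edges, Stokes' formula
gives
\begin{equation}\label{eqStokes}
\begin{aligned}
\int_\Delta\nabla\varphi\wedge\nabla\chi
&=\sum_{j=2,3}(\chi_1-\chi_j)\,d\varphi(e_j),\\
\int_\Omega\nabla\varphi\wedge\nabla\chi
&=-\sum_{e\subset\partial\Omega}\chi_e\,d\varphi(e).
\end{aligned}
\end{equation}
In particular, the last integral vanishes for $\varphi\in P_0$.

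Consider a triangle with vertices $v,a,b$ and angles
$\alpha_v,\alpha_a,\alpha_b$. By the cosine law, a variation $\lambda$ of the
logarithms of its side lengths produces
\begin{equation}\label{eqAngle}
\dot\alpha_v=(\lambda_{ab}-\lambda_{va})\cot\alpha_a
+(\lambda_{ab}-\lambda_{vb})\cot\alpha_b .
\end{equation}
For a variation $\dot u$ of the scale factors this equals
$-\int\nabla\dot u\cdot\nabla\varphi_v$, taken over that triangle, where
$\varphi_v$ is the hat function of $v$. So the Jacobian of the interior angle
sums with respect to the interior scale factors is negative definite, whatever
the angles are.

\begin{theorem}[{\cite[Section~4]{BPS}}]\label{theoBPS}
There is a convex $C^1$-function on the space of all real functions $u$ on the
vertices with the following property. Wherever the rescaled lengths satisfy the
triangle inequalities, its partial derivative at an interior vertex is $2\pi$
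minus the angle sum at that vertex.
\end{theorem}

A solution of~\eqref{eqBVP} is thus a nondegenerate minimum of a convex function
of the interior scale factors. These determine the map up to a Euclidean
motion, so~\eqref{eqBVP} has at most one solution.

\section{Taylor expansions}\label{secTaylor}
Let $If$ be the piecewise linear interpolant of $f$. For an edge $e=[v,v']$ put
\[
q_e=\frac{f(v)-f(v')}{v-v'},\qquad
\delta_e=\frac12\log\Bigl|\frac{f'(v)f'(v')}{q_e^2}\Bigr|.
\]
Taylor's formula and~\eqref{eqMax} give
\begin{equation}\label{eqInterp}
|If-f|\lesssim\eps^2,\qquad|\nabla(If-f)|\lesssim\eps,\qquad
q_e=f'(m_e)+\Or(\eps^2).
\end{equation}
Near the diagonal, $\delta_e=\re\bigl((v-v')^2p(v,v')\bigr)$ with $p$
holomorphic and $p(z,z)=S(z)/12$, where $S$ is the Schwarzian derivative of
$f$. Hence $|\delta_j|\lesssim h^2$ and $|\delta_1-\delta_2|\lesssim hs$, so
that
\begin{equation}\label{eqDelta}
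|\delta|\lesssim\eps^2,\qquad|\nabla\delta|\lesssim\eps .
\end{equation}

We describe a PL-map $g$ by a complex function $\zeta$ on the edges, via
$dg(e)=q_e\mathrm e^{\zeta_e}e$. We always write
\[
\psi=\im\zeta,\qquad\gamma=|\nabla\psi|,
\]
with $\gamma=0$ outside $\Omega$.

\begin{definition}\label{defAdm}
A pair $(w,\zeta)$ with $w\in P_0$ is \emph{admissible}, with constant $C_0$,
if on all edges and triangles
\begin{gather*}
|\re\zeta_e-w(m_e)|\le C_0\eps^2,\qquad|\nabla(\re\zeta-w)|\le C_0\eps,\\
|\dbar\zeta|\le\min\{\tfrac18,\,C_0h(1+\gamma)\}\,\gamma .
\end{gather*}
\end{definition}

\begin{lemma}\label{lemClose}
There are $\sigma>0$ and $C_0$ such that the following holds for small $\eps$.
Let $t\in[0,1]$, $w\in P_0$ and $\zeta$ satisfy, on all edges and triangles,
\begin{equation}\label{eqClose}
\re\zeta_e=w(m_e)+t\delta_e,\qquad
\sum_jq_j\mathrm e^{\zeta_j}e_j=0,\qquad h|\nabla\zeta|\le\sigma .
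\end{equation}
Then $(w,\zeta)$ is admissible and $\zeta$ describes an orientation preserving
PL-map with interior angle sums $2\pi$. For $t=1$ this map is discrete
conformal with scale factors $\log|f'|+w$.
\end{lemma}
\begin{proof}
As $\sum q_je_j=0$, we have
$\sum_{j=2,3}(q_j/q_1)(\mathrm e^{\zeta_j-\zeta_1}-1)e_j=0$. Here
$q_j/q_1=1+\Or(h)$ and $|(\zeta_j-\zeta_1)e_j|\lesssim|\Delta||\nabla\zeta|$.
So~\eqref{eqMid} gives
$|\dbar\zeta|\lesssim(h+h|\nabla\zeta|)|\nabla\zeta|$. For small $\sigma$ and
$\eps$, the identity
\begin{equation}\label{eqDbar}
\nabla\psi-i\nabla\re\zeta=-2i\,\dbar\zeta
\end{equation}
shows that $|\nabla\zeta|\approx\gamma$. Admissibility now follows
from~\eqref{eqDelta}.

The map exists because $\Omega$ is simply connected. By~\eqref{eqMax} its
differential is $q_1\mathrm e^{\zeta_1}(\mathrm{id}+\Or(\sigma+\eps))$, which
preserves orientation. The angle from an edge $e$ to an edge $e'$ changes by
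the small amount $\psi_{e'}-\psi_e+\arg(q_{e'}/q_e)$, and these amounts sum to
zero around an interior vertex. The last claim follows from the definition of
$\delta$.
\end{proof}

The next lemma is used only in Sections~\ref{secLat} and~\ref{secEx}. Suppose
that all angles are at least $\theta$. At each corner let $\alpha^0$ be the
angle obtained from the scale factors $\log|f'|$, and let $\alpha^f$ be the
angle in the image under $If$. Then $\alpha^0-\alpha^f$ is given, up to
$\Or(\eps^3)$, by~\eqref{eqAngle} with
\begin{equation}\label{eqLambda}
\lambda_e=\tfrac1{12}\re\bigl(S(z)e^2\bigr),
\end{equation}
where $z$ is any point of the triangle. At an interior vertex $v$ put
$\xi_v=\sum(\alpha^0-\alpha^f)=\sum\alpha^0-2\pi$.

\begin{lemma}\label{lemDefect}
Suppose that all angles are at least $\theta$.
\begin{enumerate}[(a)]
\item If $\log|f'|+w$ are the scale factors of a solution of~\eqref{eqBVP} and
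$h|\nabla w|\lesssim\eps$, then
\[
\int\nabla w\cdot\nabla\varphi=\sum_v\xi_v\varphi(v)
+\Or(\eps)\int|\nabla w||\nabla\varphi|\qquad(\varphi\in P_0).
\]
\item On a lattice $\eps\Lambda$ we have $\xi_v=\Or(\eps^4)$. There is a real
function $\beta=\Or(\eps^2)$ on the edges with
$\dbar(\delta+i\beta)=\Or(\eps^2)$, and the angle from $e$ to $e'$ satisfies
$\alpha^0-\alpha^f=\beta_{e'}-\beta_e+\Or(\eps^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Integrate the variation of the angles along $\log|f'|+tw$, $0\le t\le1$.
All triangles that occur are similar to the original ones up to a distortion
$1+\Or(\eps)$.

(b) The first claim is in~\cite[Section~3]{Bu16}. Indeed, the
variations~\eqref{eqLambda} with $z=v$ deform the six triangles at $v$
congruently, so $\xi_v=\Or(\eps^3)$. By central symmetry $\xi_v$ is a smooth
even function of $\eps$, so it is $\Or(\eps^4)$.

Label the sides by their directions. Put $\beta_1(z)=0$, and let
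$\beta_2(z),\beta_3(z)$ be the real solutions of
$\sum_j(\lambda_{e_j}+i\beta_j)e_j=0$. They are real linear in $\eps^2S(z)$ and
are unchanged under $e_j\mapsto-e_j$. Set $\beta_e=\beta_j(m_e)$ for $e$ of
direction $j$. Then $\sum(\delta_j+i\beta_j)e_j=\Or(\eps^4)$ on each triangle.
This is the second claim. It also shows that the vectors
$q_j\mathrm e^{\delta_j+i\beta_j}e_j$ close up to $\Or(\eps^4)$, which gives
the third.
\end{proof}

\section{Estimates for admissible pairs}\label{secEst}
Let $(w,\zeta)$ be admissible. Constants may now depend on $C_0$.
By~\eqref{eqDbar},
\begin{equation}\label{eqCR}
|\nabla\psi-i\nabla w|\le\gamma/4+F,\qquad\text{hence}\qquad
\nabla w\wedge\nabla\psi\ge\gamma^2/2-F^2,
\end{equation}
with $F=C_0\eps$. Put
\[
G(x,r)=\int_{B(x,r)}\gamma^2,\qquad\Phi(r)=\sup_{x\in\C}G(x,r)^{1/2},\qquad
M=\eps^2+\Phi(\eps).
\]
We first bound the oscillations of $w$ and $\psi$ in terms of $M$, and then show
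that $M\lesssim\eps^2$. The result is as follows.

\begin{proposition}\label{propEst}
Suppose that $\Omega$ is a $\kappa$-John domain or that all angles are at least
$\theta$. Then $M\lesssim\eps^2$, $h\gamma\lesssim\eps^2$ on every triangle,
$\Phi(r)\lesssim\eps r$ for $r\ge\eps$, and
\begin{align}
|w(x)-w(y)|&\lesssim\eps^2\log(2+|x-y|/\eps)&&(x,y\in\C),\label{eqLog}\\
\Bigl|\int\zeta^\flat\,\dbar\varphi\Bigr|
&\lesssim\eps^2\|\nabla\varphi\|_{L^1}
&&(\varphi\in C_c^\infty(\operatorname{int}\Omega)),\label{eqWeak}\\
\Bigl|\int w\,\nabla^2\varphi\Bigr|&\lesssim\eps^2\|D^2\varphi\|_{L^1}
&&(\varphi\in C_c^\infty(\operatorname{int}\Omega)).\label{eqWeakLap}
\end{align}
\end{proposition}

\subsection{Energy estimates}
\begin{lemma}\label{lemEnergy}
There is $\alpha\in(0,1)$ such that, for any $w\in P_0$ and $\psi$
satisfying~\eqref{eqCR} with a constant $F\ge0$, and for $\eps\le r\le R$,
\begin{enumerate}[(a)]
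\item $\int\gamma^2\lesssim F^2$,
\item $G(x,r)\lesssim F^2r^2+G(x,5r)^{1/2}\osc_{B(x,5r)}w$,
\item $G(x,r)\lesssim(r/R)^{2\alpha}\bigl(G(x,R)+F^2R^2\bigr)$.
\end{enumerate}
For (b) it suffices that~\eqref{eqCR} holds in $B(x,5r)$.
\end{lemma}
\begin{proof}
Part (a) is~\eqref{eqStokes} with $\varphi=w$ and $\chi=\psi$.

Let $A=B(x,5r)\setminus B(x,r)$. If $d(x)>4r$, let $c$ be the mean of $w$ on
$A$. Otherwise let $c=0$. In this case $w$ has a zero on each circle about $x$
of radius between $4r$ and $5r$, because $\C\setminus\Omega$ is connected and
unbounded. In both cases Poincar\'e's inequality
$\|w-c\|_{L^2(A)}\lesssim r\|\nabla w\|_{L^2(A)}$ holds.

Let $\eta\ge0$ equal $1$ on $B(x,2r)$ and $0$ outside $B(x,3r)$, with
$|\nabla\eta|\le1/r$. Let $\varphi\in P_0$ interpolate $\eta(w-c)$.
By~\eqref{eqMax}, on each triangle
\[
\nabla\varphi=\eta(v)\nabla w+\Or\bigl(r^{-1}\max_\Delta|w-c|\bigr),
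\]
where $v=e_2\cap e_3$. The error vanishes unless $\Delta\subset A$. The maximum
modulus of an affine function on a triangle is comparable to its quadratic
mean. Hence~\eqref{eqStokes} and~\eqref{eqCR} give
\[
G(x,r)\lesssim F^2r^2+r^{-1}\|\gamma\|_{L^2(A)}\|w-c\|_{L^2(A)} .
\]
This proves (b). It also gives $G(x,r)\le C(G(x,5r)-G(x,r))+CF^2r^2$, so
$G(x,r)\le\frac C{C+1}G(x,5r)+F^2r^2$. Iteration yields (c).
\end{proof}

\subsection{Estimates below the mesh size}
A disc of radius $\eps$ may contain arbitrarily many triangles, and a thin
triangle carries little energy. The next lemma compensates for this by passing
from one thin triangle to a strip of them.

\begin{lemma}[Strip lemma]\label{lemStrip}
There is $c_0=c_0(\theta)\in(0,\frac12)$ with the following property. Let
$w\in P_0$ and $|dw(e)|\ge\rho>0$. Then there are distinct triangles
$\Delta_1,\dots,\Delta_n$ and edges $e^j\subset\Delta_j$, with $e^1=e$, such
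that $e^j,e^{j+1}$ are the long sides of $\Delta_j$ for $j<n$ and
\[
h_j|\nabla w|_j\ge\rho/2\quad(j\le n),\qquad
\sum_{j<n}s_j|\nabla w|_j<c_0\rho\le\sum_{j\le n}s_j|\nabla w|_j .
\]
Here the index $j$ refers to $\Delta_j$. These triangles lie in $B(m_e,2\eps)$,
and the integral of $|\nabla w|^2$ over them is $\gtrsim\rho^2$.
\end{lemma}
\begin{proof}
Start with any triangle at $e$. Suppose that $\Delta_1,\dots,\Delta_n$ have been
chosen with $\sum_{j<n}s_j|\nabla w|_j<c_0\rho$. Then $|dw(e^n)|\ge\rho/2$.
Stop if the sum over $j\le n$ is at least $c_0\rho$. Otherwise $e^n$ is a long
side of $\Delta_n$, and the other long side $e^{n+1}$ has
$|dw(e^{n+1})|\ge\rho/2$. So $e^{n+1}$ is an interior edge. Let $\Delta_{n+1}$
be the triangle beyond it.

We have $\sum_{j\le n}s_j/h_j<2c_0$, so the edges $e^j$ turn by at most
$\pi c_0$ in total. The step from the midpoint of $e^j$ to that of $e^{j+1}$
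makes an angle of at least $\theta/2$ with the line through $e^j$. If
$\pi c_0<\theta/2$, the midpoints therefore advance strictly in the direction
normal to $e$, and $e^1,\dots,e^{n+1}$ are distinct. Nor is $e^{n+1}$ the short
side of an earlier triangle, since $|dw|<c_0\rho$ there. Thus $\Delta_{n+1}$ is
new, and the process stops. The last two claims follow from
$\sum_{j<n}s_j\le2c_0\eps$ and $|\Delta|\approx hs$.
\end{proof}

Since $\int_{B(x,2\eps)}|\nabla w|^2\lesssim M^2$, we conclude that
\begin{equation}\label{eqEdge}
|dw(e)|\lesssim M\qquad\text{for every edge }e.
\end{equation}

\begin{lemma}\label{lemOscw}
If $|x-y|\le\eps$, then $|w(x)-w(y)|\lesssim M$.
\end{lemma}
\begin{proof}
Averaging over radii gives a disc $B$ about $x$, of radius between $\eps$ and
$2\eps$, with $\osc_{\partial B}w\lesssim M$. By the symmetry
$(w,\psi)\mapsto(-w,-\psi)$ it suffices to show that
$w\le\max_{\partial B}w+\Or(M)$ in $B$. By~\eqref{eqEdge} there is
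$\tau_*=\max_{\partial B}w+CM$ which bounds $w$ from above on all triangles
meeting $\partial B$. Note that $\tau_*\ge0$ unless $B$ lies in the interior of
$\Omega$.

For $\tau\ge\tau_*$ let $U(\tau)$ be the union of the triangles in $B$ with a
vertex where $w>\tau$. Let $\varphi_\tau\in P_0$ equal $(w-\tau)_+$ at the
vertices in $B$ and $0$ at the others. It is supported in $U(\tau)$, and
$|\nabla\varphi_\tau|\lesssim|\nabla w|$ by~\eqref{eqMax}. Put
$R(\tau)^2=\int_{U(\tau)}(|\nabla w|^2+\eps^2)$, so that
$R(\tau_*)\lesssim M$.

Fix $\tau$ with $r=R(\tau)>0$. Let $\rho$ be a large constant multiple of $r$,
and put $\tau_j=\tau+j\rho$. An edge with an endpoint in $B$ where $w>\tau_1$
has $|dw|<\rho$. Otherwise Lemma~\ref{lemStrip} would give a strip on whose
edges $e^j$ the maximum of $w$ stays above $\tau$. This strip would lie in
$U(\tau)$ and have energy greater than $r^2$.

Consequently $\nabla\varphi_{\tau_j}=\nabla w$ on $U(\tau_{j+1})$.
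Inserting $\varphi_{\tau_j}$ and $\psi$ in~\eqref{eqStokes} we get
\[
R(\tau_{j+1})^2\lesssim R(\tau_j)^2-R(\tau_{j+1})^2+\eps^2|U(\tau_j)| .
\]
By Sobolev's inequality,
\[
j\rho\,|U(\tau_j)|^{1/2}\lesssim\|\varphi_\tau\|_{L^2}
\lesssim\|\nabla\varphi_\tau\|_{L^1}\lesssim r|U(\tau)|^{1/2},
\]
so $\eps^2|U(\tau_j)|\lesssim r^2/j^2$. Summing over $1\le j\le N$ gives
$NR(\tau_{N+1})^2\lesssim r^2$. Hence $R(\tau+CR(\tau))\le R(\tau)/2$ for a
suitable constant $C$. By iteration, $R(\tau_*+2CR(\tau_*))=0$.
\end{proof}

The corresponding bound for $\psi$ is harder, because on a thin triangle the
value on the short side is only weakly coupled to the other two. We use the
graph whose \emph{nodes} are the closed triangles and edges of $T$, with a
\emph{link} $(\Delta,e)$ of \emph{length} $|e|$ whenever $e$ is a side of
$\Delta$. The function $\psi$ is defined on all nodes, by
$\psi_\Delta=\psi_1$. A link \emph{crosses} the levels between the values of
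$\psi$ at its ends. The diameter of a set of nodes is that of their union.

The edges of a minimal disconnecting set of links form a single edge, a simple
closed curve or a crosscut of $\Omega$. Let $\Omega$ be a $\kappa$-John domain
and let these links have total length $P\le\eps$. Then
\begin{equation}\label{eqCut}
\text{one of the two sides of the cut has diameter }\lesssim P .
\end{equation}
This is clear in the first two cases. For a crosscut, a John curve from the side
not containing $0$ meets the cut at a point where $d\le P$, hence at a time
$t\le P/\kappa$.

\begin{lemma}\label{lemOscpsi}
Let $\Omega$ be a $\kappa$-John domain. If two nodes $p,p'$ meet a connected set
$\Gamma\subset\Omega$ of diameter at most $\eps$, then
$|\psi_p-\psi_{p'}|\lesssim M$.
\end{lemma}
\begin{proof}
We choose large constants $C_1,C_2,C_3,C_4,N$ in this order. The constants
hidden in $\lesssim$ do not depend on them. Assume that
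$\psi_p-\psi_{p'}>3NM$. We will trap $p$ in sets of arbitrarily small diameter,
which is absurd.

Call a triangle \emph{regular} if $\gamma\ge4C_0\eps$. By~\eqref{eqCR}, regular
triangles satisfy $\gamma/2\le|\nabla w|\le2\gamma$ and
$\nabla w\wedge\nabla\psi\ge\gamma^2/2$. The others satisfy
$\gamma+|\nabla w|\lesssim\eps$. Let $I_\Delta$ be the interval spanned by
$\psi_1,\psi_2,\psi_3$, and let $\ell\le\gamma h/2$ be its length. Let
$\mu_\Delta$ be the measure of mass $\gamma^2|\Delta|$ spread uniformly over
$I_\Delta$. Its density $\nu$ satisfies $\nu\gtrsim\gamma s$, and
\begin{equation}\label{eqMu}
\mu_\Delta([y-\rho,y+\rho])\gtrsim\gamma s\min\{\gamma h,\rho\}
\qquad(y\in I_\Delta,\ \rho>0).
\end{equation}

\smallskip\noindent
\emph{Step 1: Start of the induction.}
Fix $x\in\Gamma$. By~\eqref{eqMid}, the sum of $|e||\psi_e-\psi_\Delta|$ over
the links of the triangles in $B(x,4\eps)$ is
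$\lesssim\int_{B(x,4\eps)}\gamma\lesssim\eps M$. So the middle third of
$[\psi_{p'},\psi_p]$ contains a level $\tau_0$, not a value of $\psi$, such that
those of these links which cross $\tau_0$ have total length $\lesssim\eps/N$.

Among all links crossing $\tau_0$ choose a minimal set separating $p$ from $p'$.
The nodes meeting $\Gamma$ form a connected subgraph, so the curve formed by
this cut meets $\Gamma$. It is connected and its part in $B(x,2\eps)$ is short,
so its whole length is $\lesssim\eps/N$. By~\eqref{eqCut}, the component of $p$
in $\{\psi>\tau_0\}$ or that of $p'$ in $\{\psi<\tau_0\}$ has diameter at most
$\eps$. By symmetry we assume the former. After adding a constant to $\psi$ we
have $\tau_0=-NM$ and $\psi_p>0$.

Put $r_k=2^{-k}M$ and $\tau_k=-Nr_k$. Let $X_k$ be the component of $p$ in
$\{\psi>\tau_k\}$, and let $\cS_k$ be the set of triangles with a side in $X_k$.
We claim that for all $k$
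\begin{equation}\label{eqInd}
\diam X_k\le2^{-k}\eps,\qquad
E_k:=\sum_{\Delta\in\cS_k}\mu_\Delta((\tau_k,\infty))\le C_1r_k^2 .
\end{equation}
This holds for $k=0$. Assume it for $0,\dots,k$. Write $r=r_k$ and
$\mu_\Delta^+=\mu_\Delta((\tau_k,\infty))$, and note that
$2^{-k}\eps=\eps r/M\le r/\eps$.

\smallskip\noindent
\emph{Step 2: The triangles involved.}
Call $\Delta$ \emph{active} if it has a side $e\in X_k$ with
$\psi_e\ge-\frac78Nr$. Call it \emph{deep} if moreover $\tau_k\in I_\Delta$.
An active triangle which is not deep belongs to $X_k$. From~\eqref{eqMu} with
$\rho=r$ we get
\begin{equation}\label{eqGs}
|\psi_1-\psi_2|\le\gamma s\lesssim C_1r\qquad\text{on active triangles.}
\end{equation}
If $\Delta\in\cS_k$ and $\psi_\Delta>\tau_j$ for some $j\le k$, then
$\Delta\in X_j$ and $h\le2^{-j}\eps$. Together with $h\le\eps$ this gives
$h\le\frac{2\eps}{NM}\max\{Nr,-\psi_\Delta\}$. A deep triangle has
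$\ell\ge\frac18\max\{Nr,-\psi_\Delta\}$. Hence
\begin{equation}\label{eqDeep}
\gamma\ge\frac{NM}{8\eps}\quad\text{and}\quad
\mu_\Delta^+\gtrsim\gamma sNr\qquad\text{on deep triangles.}
\end{equation}
In particular deep triangles are regular. So the irregular active triangles lie
in $X_k$. They satisfy $h|\nabla w|\lesssim r$, and their total area is
$\lesssim r^2/\eps^2$.

\smallskip\noindent
\emph{Step 3: Increments of $w$.}
We show that $|dw(e)|<C_2r$ for every edge $e\in X_k$ with
$\psi_e\ge-\frac34Nr$. Otherwise take the strip of Lemma~\ref{lemStrip} with
$\rho=C_2r$. Any active triangle of the strip is regular, because
$h|\nabla w|\ge\rho/2$. Across such a triangle $\Delta_j$ with $j<n$, the value
of $\psi$ changes by at most $s_j|\nabla w|_j$. By induction on $j$, every $e^j$
lies in $X_k$ and satisfies $|\psi_{e^j}-\psi_e|\le\rho$, and every $\Delta_j$
is active. Now~\eqref{eqMu} gives
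$E_k\gtrsim\rho\sum s_j|\nabla w|_j\gtrsim C_2^2r^2$, which
contradicts~\eqref{eqInd}.

The same holds at the earlier stages. For $\Delta\in\cS_k$ we apply it to $e_1$
at the last stage $j\le k$ with $\psi_\Delta\ge-\frac34Nr_j$, or we
use~\eqref{eqEdge} if there is no such stage. This gives
$|dw(e_1)|\lesssim C_2\max\{r,-\psi_\Delta/N\}$. Active triangles have
$-\psi_\Delta\le Nr+\ell$. With~\eqref{eqGs} we obtain, on regular active
triangles,
\begin{equation}\label{eqY}
\begin{gathered}
\gamma s\le C_3r,\qquad|dw(e_2)|\le C_3(r+\ell/N),\\
|dw(e_2)|\le C_3r\quad\text{if }\psi_\Delta>\tau_k .
\end{gathered}
\end{equation}

\smallskip\noindent
\emph{Step 4: Decay of the energy.}
Let $J_0=[-\frac23Nr,-\frac12Nr]$. Let $\omega$ be the continuous function
which is $0$ below $J_0$, $1$ above $J_0$ and affine on $J_0$. Its Lipschitz
constant is $6/(Nr)$. Put $\Theta(y)=\int_{-\infty}^y\omega$. Let
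$\chi=\Theta(\psi)$ on the edges in $X_k$ and $\chi=0$ on the others. Then
$\chi$ vanishes on the sides of inactive triangles. On all three sides of an
active triangle we have $\chi=\Theta(\psi)$. This is clear if $\Delta\in X_k$.
Otherwise $\psi_1\le\tau_k$, and $\psi_2<-\frac78Nr$ by~\eqref{eqGs}, so that
$e_3\in X_k$. Thus~\eqref{eqStokes} reads
\begin{equation}\label{eqQ}
\sum_{\Delta\text{ active}}Q_\Delta=0,\qquad
Q_\Delta=b_2\omega_2+b_3\omega_3,\qquad b_j=(\psi_1-\psi_j)\,dw(e_j),
\end{equation}
where $\omega_j$ is the mean of $\omega$ on the interval $J_j$ between $\psi_1$
and $\psi_j$. On regular triangles $b_2+b_3\ge\gamma^2|\Delta|/2$ and
$|b_j|\lesssim\gamma^2|\Delta|$. We claim that regular active triangles satisfy
\begin{equation}\label{eqQlow}
Q_\Delta\ge\frac18\int\omega\,d\mu_\Delta-\frac{C'}N\mu_\Delta^+ ,
\end{equation}
where $C'$ denotes constants which may depend on $C_1,\dots,C_4$ but not on $N$.

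If $\ell\le C_4r$, then $\mu_\Delta^+=\gamma^2|\Delta|$ and $\omega$ varies by
at most $6C_4/N$ on $I_\Delta$. This gives~\eqref{eqQlow}.

Let $\ell>C_4r$. Then $\mu_\Delta^+\ge\nu r$. By~\eqref{eqY} we have
$|J_2|\le C_3r$, $|J_3|\ge C_4r/2$ and
\[
|b_2|\le C_3\Bigl(\frac1{C_4}+\frac1N\Bigr)\gamma s\ell
\le\frac14\gamma^2|\Delta| .
\]
Hence $b_3\ge\gamma^2|\Delta|/4$ and
$b_3\omega_3\ge\frac\nu4\int_{J_3}\omega$. As $I_\Delta=J_2\cup J_3$,
\[
Q_\Delta-\frac18\int\omega\,d\mu_\Delta\ge
\frac\nu8\int_{J_3}\omega-\bigl(|b_2|+\nu|J_2|\bigr)\omega_2 .
\]
If $\omega_2=0$ we are done. Otherwise $\psi_\Delta>\tau_k$, so
$|b_2|+\nu|J_2|\lesssim C_3\nu r$ by~\eqref{eqY}. Moreover
\[
\omega_2\le\omega(\psi_1)+\frac{6C_3}N,\qquad
\int_{J_3}\omega\ge\frac{C_4r}2\Bigl(\omega(\psi_1)-\frac{3C_4}N\Bigr).
\]
For $C_4$ large compared with $C_3$, the terms containing $\omega(\psi_1)$ have
a nonnegative sum. The others are at least $-C'\nu r/N$. This
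proves~\eqref{eqQlow}.

On irregular active triangles $|Q_\Delta|+\mu_\Delta^+\lesssim\eps^2|\Delta|$,
and by Step~2 these terms sum to $\Or(r^2)$. All triangles of $\cS_{k+1}$ are
active, and $\omega=1$ above $\tau_{k+1}$. So~\eqref{eqQ} and~\eqref{eqQlow}
give $E_{k+1}\lesssim r^2+C'r^2/N$. For $C_1$ large, and then $N$ large, this
yields $E_{k+1}\le C_1r^2/4$.

\smallskip\noindent
\emph{Step 5: Decay of the diameter.}
For $\tau\in J_0$ let $P(\tau)$ be the total length of the links leaving the
component $X(\tau)$ of $p$ in $\{\psi>\tau\}$. These links belong to active
triangles and cross $\tau$, so
\[
\int_{J_0}P\le\sum_{\Delta\text{ active}}
\bigl(h|J_2\cap J_0|+s|J_3\cap J_0|\bigr).
\]
The triangles which are not deep lie in $X_k$ and have
$\mu_\Delta^+=\gamma^2|\Delta|$. By the Cauchy--Schwarz inequality they
contribute $\lesssim\sum\gamma|\Delta|\lesssim C_1\eps r^2/M$. For a deep
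triangle, \eqref{eqDeep} gives
$sNr\lesssim\mu_\Delta^+/\gamma\lesssim\eps\mu_\Delta^+/M$. If its interval
$J_2$ meets $J_0$, then $\Delta\in X_k$, and
$h|J_2|\le(\eps r/M)\gamma s\lesssim\eps\mu_\Delta^+/M$. Altogether
$\int_{J_0}P\lesssim C_1\eps r^2/M$. Hence some $\tau\in J_0$ has
$P(\tau)\lesssim C_12^{-k}\eps/N$.

Among the links leaving $X(\tau)$ choose a minimal set separating $X(\tau)$ from
a triangle at distance at least $\kappa/2$ from $x$. Such a triangle exists
since $d(0)\ge\kappa$, and for small $\eps$ it is not on the small side
in~\eqref{eqCut}. Therefore
$\diam X_{k+1}\le\diam X(\tau)\lesssim C_12^{-k}\eps/N$. For large $N$ this
completes the induction and the proof.
\end{proof}

Under either hypothesis of Proposition~\ref{propEst} we now have
\begin{equation}\label{eqHg}
h\gamma\lesssim M\qquad\text{on every triangle.}
\end{equation}
If all angles are at least $\theta$, this follows from
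$h^2\gamma^2\lesssim\int_\Delta\gamma^2$. In the John case we split $\nabla\psi$
into its components parallel and normal to $e_1$. Then~\eqref{eqCR} gives
$h\gamma\le2|\psi_2-\psi_3|+|dw(e_1)|+h\gamma/4+C_0\eps^2$, and we
apply~\eqref{eqEdge} and Lemma~\ref{lemOscpsi}.

\subsection{Estimates above the mesh size}
\begin{lemma}\label{lemWeak}
For $\varphi\in C_c^\infty(\operatorname{int}\Omega)$,
\[
\Bigl|\int\zeta^\flat\,\dbar\varphi\Bigr|\lesssim
\int h\gamma|\nabla\varphi|+\int|\dbar\zeta||\varphi| .
\]
\end{lemma}
\begin{proof}
Let $[\varphi]_j$ and $[\varphi]_\Delta$ be the means of $\varphi$ on $e_j$ and
on $\Delta$. We have $2i\int_\Delta\dbar\varphi=\sum_je_j[\varphi]_j$ and
$\sum_\Delta\sum_j\zeta_je_j[\varphi]_j=0$. With~\eqref{eqMid} this gives
\[
2i\int\zeta^\flat\,\dbar\varphi
=\sum_\Delta\sum_j(\zeta_1-\zeta_j)e_j\bigl([\varphi]_j-[\varphi]_\Delta\bigr)
-2i\int\varphi\,\dbar\zeta .
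\]
Here $|(\zeta_1-\zeta_j)e_j|\lesssim\gamma|\Delta|$. The divergence theorem for
the field $\varphi(z)(z-v)$, with $v$ the vertex opposite to $e_j$, gives
$|\Delta|\,|[\varphi]_j-[\varphi]_\Delta|\le h\int_\Delta|\nabla\varphi|$.
\end{proof}

Fix a smooth radial function $k\ge0$ with support in the unit disc and integral
$1$, and put $k_t=t^{-2}k(\cdot/t)$. The field $yk(y)$ is the gradient of a
smooth function $\tilde k$ supported in the unit disc, and
\begin{equation}\label{eqKernel}
\partial_tk_t=-t^{-1}\nabla^2\bigl[\tilde k(\cdot/t)\bigr].
\end{equation}

\begin{lemma}\label{lemBarrier}
Let $b\in\{0,\frac13\}$ and $m>0$. Let $w$ be continuous on $\C$ and zero
outside $\Omega$, with $|w(x)-w(y)|\le m$ for $|x-y|\le\eps$. Assume that
\[
\Bigl|\int w\,\nabla^2\varphi\Bigr|\le m(\eps/t)^b\,t^2\max|D^2\varphi|
\]
whenever $\eps\le t\le d(x)/8$ and $\varphi\in C_c^\infty(B(x,t))$. If $b=0$,
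then $|w(x)-w(y)|\lesssim m\log(2+|x-y|/\eps)$. If $b=\frac13$, then
$|w|\lesssim m$. The constants are absolute.
\end{lemma}
\begin{proof}
Put $A(x,t)=w*k_t(x)$. Then $|A(\cdot,\eps)-w|\le m$. By~\eqref{eqKernel}, for
$\eps\le t\le d(x)/8$,
\begin{equation}\label{eqA}
t|\partial_tA|+t^2\bigl(|\nabla^2A|+|\nabla\partial_tA|+|\partial_t^2A|\bigr)
\lesssim m(\eps/t)^b .
\end{equation}
Let $\varrho(x)$ be the conformal radius of $\operatorname{int}\Omega$ at $x$.
Koebe's theorem, Bieberbach's inequality and Liouville's equation give
\[
d\le\varrho\le4d,\qquad|\nabla\varrho|\le4,\qquad
\nabla^2\log\varrho=-4\varrho^{-2}.
\]
In particular $|\nabla^2\varrho|\lesssim1/\varrho$ and
$\nabla^2\varrho^{-b}\ge4b\varrho^{-b-2}$. On $\{\varrho\ge32\eps\}$ define
$W(x)=A(x,\varrho(x)/32)$. By~\eqref{eqA} and the chain rule,
$|\nabla^2W|\lesssim m\eps^b\varrho^{-b-2}$. On the boundary of this set
$|W|\lesssim m$, and outside it $|w|\lesssim m$. We apply the maximum principle
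with the barrier $\log(\varrho/\eps)$ if $b=0$, and $2-(\eps/\varrho)^b$ if
$b=\frac13$. Then we integrate $\partial_tA$ from $\eps$ to $\varrho/32$. This
gives $|w|\lesssim m\log(2+d/\eps)$ and $|w|\lesssim m$, respectively.

It remains to bound differences for $b=0$ and $r=|x-y|\ge\eps$. If $d(x)<16r$,
the bound just proved suffices. Otherwise put $t_0=d(x)/16\ge r$. On the segment
$[x,y]$ we have
\[
|\nabla A(\cdot,t_0)|\lesssim\frac m{t_0}\log(2+t_0/\eps)
\le\frac mr\log(2+r/\eps).
\]
By~\eqref{eqA} the same bound holds for $\nabla A(\cdot,r)$, and
$|w-A(\cdot,r)|\lesssim m\log(2+r/\eps)$ at $x$ and $y$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propEst}]
By~\eqref{eqHg}, Lemma~\ref{lemEnergy}(a) and Sobolev's inequality,
\[
\int|\dbar\zeta||\varphi|\lesssim M\int(1+\gamma)|\varphi|
\lesssim M\|\varphi\|_{L^2}\lesssim M\|\nabla\varphi\|_{L^1}.
\]
So Lemma~\ref{lemWeak} gives~\eqref{eqWeak} with $M$ in place of $\eps^2$. We
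apply this to $\partial_z\varphi$ for real $\varphi$ and take real parts. Since
$\re\zeta^\flat=w+\Or(M)$, we get~\eqref{eqWeakLap} with $M$ in place of
$\eps^2$. Lemmas~\ref{lemOscw} and~\ref{lemBarrier} then give~\eqref{eqLog},
again with the factor $M$.

Covering a disc by smaller ones shows that $\Phi(5R)\lesssim\Phi(R)$. So
Lemma~\ref{lemEnergy}(b) yields
\[
\Phi(R)\lesssim\eps R+M\log(2+R/\eps)\qquad(R\ge\eps).
\]
Lemma~\ref{lemEnergy}(c) with $r=\eps$ and $R=n\eps$ now gives
\[
M\lesssim n\eps^2+n^{-\alpha}\log(2+n)\,M .
\]
For a large fixed $n$ the last term is absorbed. Hence $M\lesssim\eps^2$, and
all claims follow.
\end{proof}

\section{Existence of discrete conformal PL-maps and error
bounds}\label{secProof}
\begin{proof}[Proof of Theorem~\ref{theoMain}]
Uniqueness was shown in Section~\ref{secBasic}.

\smallskip\noindent
\emph{Existence and part (i):}
Let $\psi_*=\arg(f'(v_0/2)/q_{e_0})=\Or(\eps^2)$. For the fixed triangulation
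$T$, the triples $(t,w,\zeta)$ satisfying~\eqref{eqClose} and
$\psi_{e_0}=t\psi_*$ form a compact set, which contains $(0,0,0)$. By
Lemma~\ref{lemClose} and Proposition~\ref{propEst}, each of them satisfies
$h|\nabla\zeta|\le C\eps^2\le\sigma/2$ if $\eps_0$ is small.

At such a triple the Jacobian of the interior angle sums with respect to $w$ is
invertible. So for all nearby $t$ there is a nearby $w\in P_0$ for which the
lengths $|q_ee|\exp(w(m_e)+t\delta_e)$ give angle sums $2\pi$. Laying out these
triangles in the plane produces a nearby $\zeta$ which
satisfies~\eqref{eqClose} and $\psi_{e_0}=t\psi_*$. The set of parameters $t$
that occur is therefore open and closed in $[0,1]$, and it contains $1$. After
a translation, the corresponding map solves~\eqref{eqBVP}. Part~(i)
is~\eqref{eqLog}. This argument works under either hypothesis of
Proposition~\ref{propEst}.

\smallskip\noindent
\emph{Parts (ii) and (iii):}
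Put $\eta=\eps^2|\log\eps|$, so that $|\re\zeta|\lesssim\eta$. For $t<d(y)$ let
$Z(y,t)=\zeta^\flat*k_t(y)$. By~\eqref{eqWeak} and~\eqref{eqKernel},
$|\dbar Z|+|\partial_tZ|\lesssim\eps^2/t$. Since
$|\nabla\re Z|\lesssim\eta/t$, it follows that $|\nabla Z|\lesssim\eta/t$.
Lemma~\ref{lemOscpsi} and integration in $t$ give
\[
|Z(y,t)-\zeta_e|\lesssim\eta\qquad(\eps\le t<d(y))
\]
for all sides $e$ of triangles containing $y$.

Let $z:[0,l]\to\Omega$ be a John curve from $x$ to $0$. We may assume that
$1\le l\lesssim1$, by letting the curve rest at $0$ if necessary. As
$|\zeta_{e_0}|\lesssim\eta$, we have $|Z(0,\kappa l/2)|\lesssim\eta$. The
derivative of $t\mapsto Z(z(t),\kappa t/2)$ is $\Or(\eta/t)$. We integrate it
down to $t=2\eps/\kappa$, and use Lemma~\ref{lemOscpsi} for smaller $t$. This
gives
\[
|\zeta_e|\lesssim\eta\log\frac{2l}{\max\{t,\eps\}}
\]
for all sides of triangles containing $z(t)$. The increment of $f^\eps-If$
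along $e$ is $q_e(\mathrm e^{\zeta_e}-1)e$. By~\eqref{eqMax}, the same bound
therefore holds for $|\nabla(f^\eps-If)|$ on these triangles. At $t=0$ it is
$\Or(\eps^2\log^2\eps)$, and its integral over $[0,l]$ is $\Or(\eta)$. In view
of~\eqref{eqInterp}, this proves (iii) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoPoly}]
We use two classical facts about a fixed polygon. First, for $g\in L^{5/4}$ the
solution of $\nabla^2\varphi=g$ with zero boundary values satisfies
$\|\varphi\|_{W^{2,5/4}}\lesssim\|g\|_{L^{5/4}}$. This holds for every exponent
in $(1,\frac43)$, see~\cite[Section~4.4]{Gr}. Second, a function $g\in L^5$ of
mean zero satisfies $\|g\|_{L^5}\lesssim\|\nabla g\|_{W^{-1,5}}$,
see~\cite{Ne}.

Let $\varphi$ be as in the first fact. By the trace inequality and the boundary
condition,
\[
\int_{\{d<3\eps\}}\bigl(\eps^{-2}|\varphi|+\eps^{-1}|\nabla\varphi|\bigr)
\lesssim\|\varphi\|_{W^{2,1}} .
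\]
A cutoff at scale $\eps$ therefore splits $\varphi$ into a compactly supported
part and a part supported in $\{d\le3\eps\}$, both with $W^{2,1}$-norm
$\lesssim\|g\|_{L^{5/4}}$. To the first part we apply~\eqref{eqWeakLap}. On the
support of the second, $|w|\lesssim\eps^2$ by~\eqref{eqLog}. Thus
$|\int wg|\lesssim\eps^2\|g\|_{L^{5/4}}$, and so
$\|\re\zeta^\flat\|_{L^5}\lesssim\eps^2$.

Now~\eqref{eqWeak} gives $\|\nabla\psi^\flat\|_{W^{-1,5}}\lesssim\eps^2$. Hence
$\|\zeta^\flat-i\vartheta\|_{L^5}\lesssim\eps^2$, where $\vartheta$ is the mean
of $\psi^\flat$. As $h|\nabla\zeta|\lesssim\eps^2$, we obtain
$\|\nabla(\mathrm e^{-i\vartheta}f^\eps-If)\|_{L^5}\lesssim\eps^2$. Morrey's
inequality and~\eqref{eqInterp} finish the proof.
\end{proof}

\section{Estimates on triangular lattices}\label{secLat}
In this section $T$ is as in Theorem~\ref{theoLat}. If $\Lambda$ is obtuse, the
cotangent Laplacian has negative weights. The next lemma replaces the maximum
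principle.

\begin{lemma}\label{lemWMP}
Let $H$ be piecewise linear, with $|H|\le1$ on $\partial\Omega$ and
$\int\nabla H\cdot\nabla\varphi=0$ for all $\varphi\in P_0$. Then
$|H|\lesssim1$.
\end{lemma}
\begin{proof}
There is a function $H^*$ on the edges with $\nabla H^*=i\nabla H$. Indeed, the
closing condition around an interior vertex $v$ is
$\int\nabla H\cdot\nabla\varphi_v=0$. Put $\zeta_e=\eps^2(H(m_e)+iH^*_e)$, and
let $w\in P_0$ equal $\eps^2H$ at the interior vertices. This pair is
admissible, so Proposition~\ref{propEst} applies.

We have $\dbar\zeta=0$ everywhere, and $\re\zeta=w$ on triangles without
boundary vertices. For $\eps\le t\le d(x)/8$, Lemma~\ref{lemEnergy}(b) with
$F=0$ therefore gives $G(x,t)\lesssim\eps^3t\log(2+t/\eps)$. By
Lemma~\ref{lemWeak}, for real $\varphi\in C_c^\infty(B(x,t))$,
\[
\Bigl|\int w\,\nabla^2\varphi\Bigr|\lesssim\eps\int\gamma|D^2\varphi|
\lesssim\eps^2(\eps/t)^{1/3}t^2\max|D^2\varphi| .
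\]
Lemma~\ref{lemBarrier} with $b=\frac13$ yields $|w|\lesssim\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoLat}]
Existence and uniqueness are contained in Theorem~\ref{theoMain}. Let
$(w,\zeta)$ be the pair constructed there.

\smallskip\noindent
\emph{Scale factors:}
By Proposition~\ref{propEst} we have $\gamma\lesssim\eps$, and hence
$|\dbar\zeta|\lesssim\eps^2$. Put $\tilde\psi=\psi-\beta$, with $\beta$ from
Lemma~\ref{lemDefect}. Applying~\eqref{eqDbar} to $\zeta-\delta-i\beta$ gives
\begin{equation}\label{eqTilde}
\nabla\tilde\psi=i\nabla w+\Or(\eps^2).
\end{equation}
Lemma~\ref{lemEnergy}(a) and (c), now with $F\approx\eps^2$, show that
\[
\int_{B(x,r)\cap\Omega}\bigl(|\nabla w|^2+|\nabla\tilde\psi|^2\bigr)
\lesssim\eps^4r^{2\alpha}\qquad(r\ge\eps).
\]
By~\eqref{eqMid}, the total variation of $\tilde\psi^\flat$ on a disc
$B(x,r)\subset\Omega$ is
$\lesssim\int_{B(x,2r)\cap\Omega}|\nabla\tilde\psi|$. By Poincar\'e's
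inequality, $w$ and $\tilde\psi^\flat$ thus have mean oscillation
$\Or(\eps^2r^\alpha)$ on such discs. We sum this over concentric discs about
$x$ with radii growing geometrically from $\eps$ to $d(x)$, and then over
geometrically shrinking discs along the segment to a nearest boundary point.
Values on neighboring triangles differ by $\Or(\eps^2)$, which takes care of
distances of order $\eps$. It follows that $|w|\lesssim\eps^2$. It also follows
that every edge $e$ is joined, by a path of length $\Or(1)$ in $\Omega$, to a
boundary edge $b$ with $|\psi_e-\psi_b|\lesssim\eps^2$.

\smallskip\noindent
\emph{Rotation angles:}
Let two boundary edges $b,b'$ be joined by a path of length $\Or(1)$ in
$\Omega$. Then they are joined by a simple chain of $\Or(1/\eps)$ triangles. The
line through the midpoints of the crossed edges is a crosscut. Let $\chi$ be
$1$ at the vertices on one side of it and $0$ at the others, so that
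$\int|\nabla\chi|\lesssim1$. Let $H$ be the function of Lemma~\ref{lemWMP} with
the boundary values of $\chi$. By~\eqref{eqStokes}, \eqref{eqTilde} and
$\int\nabla H\cdot\nabla w=0$,
\[
\pm(\tilde\psi_b-\tilde\psi_{b'})=\int\nabla\chi\wedge\nabla\tilde\psi
=\int\nabla(\chi-H)\cdot\nabla w+\Or(\eps^2).
\]
The function $\chi-H\in P_0$ is bounded, so its gradient is $\Or(1/\eps)$. By
Lemma~\ref{lemDefect} the last integral is
$\lesssim\sum|\xi_v|+\int|\nabla w|\lesssim\eps^2$ in modulus. Together with the
first part, this shows that
\begin{equation}\label{eqRot}
\psi\text{ varies by }\Or(\eps^2)\text{ along any path of length }\Or(1)
\text{ in }\Omega .
\end{equation}
Hence $|\zeta_e|\lesssim\eps^2(1+L(m_e))\lesssim\eps$. With~\eqref{eqInterp}
this gives the estimate for the derivatives.

\smallskip\noindent
\emph{Maps:}
Divide a shortest path from $0$ to $x$ by points $0=x_0,\dots,x_n=x$ into
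$n\le1+L(x)$ pieces of length at most $1$. By~\eqref{eqRot} there are angles
$\vartheta_j$, with $\vartheta_1=\Or(\eps^2)$ and
$\vartheta_{j+1}-\vartheta_j=\Or(\eps^2)$, such that
\begin{equation}\label{eqPiece}
f^\eps(x_j)-f^\eps(x_{j-1})
=\mathrm e^{i\vartheta_j}\bigl(f(x_j)-f(x_{j-1})\bigr)+\Or(\eps^2).
\end{equation}
Since $f$ is bounded on $K$, summation by parts gives
$f^\eps(x)-f(x)=\Or(n\eps^2)$.
\end{proof}

\section{Examples}\label{secEx}
\begin{proof}[Proof of Proposition~\ref{propSharp}]
\emph{Part (a):}
Let $f(z)=\mathrm e^{iz}$, so that $\log|f'|=-\im z$. Fix $\eps=1/n$, let $s>0$
be small, and put $t=s^2/\eps$. Consider the star of $0$ with the five
neighbors
\[
a_\pm=\pm s-it,\qquad b_\pm=\eps(\pm1+i),\qquad c=i\eps .
\]
For small $s$ all its circumradii are at most $2\eps$. Attach it along
$[c,b_+]$ to the unit square with lower left corner $c$, triangulated by right
triangles with legs $\eps$. The five neighbors remain boundary vertices. The
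union is a John domain about the center of the square, with a uniform constant.
Moving the origin to that center would only multiply $f$ by a constant.

The triangle inequality in $[0,a_-,a_+]$ forces
$u(0)>u_*:=t-\log(1+t^2/s^2)$, and $u_*=\Or(s^2)$ for fixed $\eps$. Take
$u(0)=u_*$ and let $s\to0$. By the cosine law, the new angles at $0$ in
$[0,a_\pm,b_\pm]$ and $[0,b_\pm,c]$ tend to $\alpha_1$ and $\alpha_2$, where
\[
\cos\alpha_1=\frac q{\sqrt2},\qquad\cos\alpha_2=\frac{3-q^2}{2\sqrt2},\qquad
q=\mathrm e^{-\eps/2}.
\]
Since $\cos^2\alpha_1+\cos^2\alpha_2=1+(1-q^2)^2/8>1$, we have
$\alpha_1+\alpha_2<\pi/2$. So for small $s$ these four angles sum to less than
$\pi$. By~\eqref{eqAngle} they decrease when $u(0)$ increases. The fifth angle
is less than $\pi$, so the angle sum at $0$ cannot be $2\pi$.

\smallskip\noindent
\emph{Part (b):}
Take the heptagon inscribed in the unit circle with vertices at the arguments
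$0^\circ,60^\circ,90^\circ,120^\circ,180^\circ,240^\circ,300^\circ$, and join
them to $0$. The seven triangles are strictly acute. Divide each of them into
$n^2$ congruent triangles and put $\eps=1/n$. Let $f=\exp$, so that
$S=-\frac12$.

By~\eqref{eqAngle} and~\eqref{eqLambda}, a triangle $[0,\eps a,\eps b]$ with
$|a|=|b|=1$ and angle $\phi$ at $0$ contributes
\[
-\tfrac1{24}\eps^2\tan(\phi/2)\,(2\cos\phi-4)\re(ab)+\Or(\eps^3)
\]
to $\xi_0$. Summation gives $\xi_0=\frac{9-5\sqrt3}{12}\eps^2+\Or(\eps^3)$. At
any other interior vertex on one of the seven rays, the three triangles on each
side are deformed congruently by~\eqref{eqLambda}, so $\xi_v=\Or(\eps^3)$. At
the remaining interior vertices $\xi_v=\Or(\eps^4)$. By the trace and
Poincar\'e inequalities,
\[
\sum_{v\ne0}|\xi_v\varphi(v)|\lesssim\eps^2\|\nabla\varphi\|_{L^2}
\qquad(\varphi\in P_0).
\]
Define $g\in P_0$ by $\int\nabla g\cdot\nabla\varphi=\varphi(0)$ for all
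$\varphi\in P_0$. Then
\[
g(0)=\|\nabla g\|_{L^2}^2
=\max_{\varphi\neq0}\frac{\varphi(0)^2}{\|\nabla\varphi\|_{L^2}^2}
\gtrsim\log n,
\]
as one sees by taking $\varphi=\log(n/\max\{j,1\})$ on the $j$th heptagonal
layer of vertices. Lemma~\ref{lemEnergy}(a) gives
$\|\nabla w\|_{L^2}\lesssim\eps$. So Lemma~\ref{lemDefect}(a) with $\varphi=g$
yields, for large $n$,
\[
w(0)=\xi_0\,g(0)+\Or\bigl(\eps^2g(0)^{1/2}\bigr)\gtrsim\eps^2|\log\eps| .
\]

\smallskip\noindent
\emph{Part (c):}
Let $\Lambda$ be equilateral and $f'(z)=\mathrm e^{z^2/2}$.
By~\cite[Section~3]{Bu16}, the coefficient of $\eps^4$ in $\xi_v$ is a negative
multiple of $\re\bigl(S\,\overline{(f''/f')'}\bigr)=\re(1-v^2/2)$. So
$-\xi_v\approx\eps^4$ in $B(0,\frac12)$. Let $T$ consist of the star of $0$ and
a strip of triangles without interior vertices, which spirals outwards to radius
$\frac14$ with successive turns a bounded number of rows apart. Then $w$
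vanishes at all vertices except $0$, where it is $\Or(\eps^2)$.

Let $e$ be an edge on the last turn. Up to $\Or(\eps^2)$, the angle $\psi_e$ is
the signed sum of the differences $\alpha^0-\alpha^f$ along the chain of
triangles from $e_0$ to $e$. Close this chain by a straight chain in the full
lattice. By Lemma~\ref{lemDefect}(b) this changes the sum by $\Or(\eps^2)$. The
sum along the closed chain is $\sum_vn_v\xi_v$, where $n_v$ is its winding
number about $v$. Up to bounded errors these winding numbers have one sign, and
they are of order $1/\eps$ on $B(0,\frac18)$. Hence $|\psi_e|\approx\eps$.
Applying~\eqref{eqPiece} to two opposite points of the last turn gives
$\max|f^\eps-f|\gtrsim\eps$.
\end{proof}

\begin{remark}
Two questions are not settled here. In the proof of existence and of
Theorem~\ref{theoMain}(i), the John condition enters only through
Lemma~\ref{lemOscpsi}. We do not know whether it can be omitted there when the
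angles are not bounded below. Also, Proposition~\ref{propSharp}(b) concerns the
scale factors only. We have not shown that the logarithm in
Theorem~\ref{theoMain}(ii) is necessary.
\end{remark}

\end{document}
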